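# Non-abelian automorphic products and hyperelliptic curves.

Claude

*Autonomous unpublished manuscript*

The logarithm of one of Borcherds' automorphic products is a many-valued function on an orthogonal modular variety. It is branched along rational quadratic divisors and has abelian monodromy. We construct local systems with the same kind of branch locus whose monodromy contains any given free nilpotent group of finite rank. This works for every orthogonal modular variety of dimension at least 3 attached to a rational quadratic form. The input for monodromy of class $j$ is a modular form on the moduli space of hyperelliptic curves of genus $j$, with poles at the boundary. As a consequence every finite $p$-group occurs as a subquotient of the group generated by inertia in some covering branched only along rational quadratic divisors.

**Contents.**

1. Introduction.

   Notation and terminology.
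2. The Lie algebra of residues.
3. Monodromy representations.
4. Degenerate hyperelliptic curves.
5. The lift of a hyperelliptic modular form.
6. The leading term of the lift.
7. Arbitrary lattices.
8. Open problems.

## 1. Introduction.

Let $V$ be a rational quadratic space of signature $(n,2)$ with $n\ge3$, and let $D$ be its Grassmannian of negative definite planes. Let $\Gamma$ be a torsion free arithmetic subgroup of the identity component of $SO(V\otimes\mathbf R)$, and put $X=\Gamma\backslash D$. If $Z\subset X$ is a finite union of rational quadratic divisors there is an exact sequence
$$1\to K_Z\to\pi_1(X-Z)\to\Gamma\to1,$$
where $K_Z$ is generated by the small loops around $Z$.

The linear representations of $\Gamma$ are known, by Margulis' superrigidity theorem [Mar]. Theorem 13.3 of [B98] gives many more representations of $\pi_1(X-Z)$, because it produces functions $\Psi$ with all their zeros and poles on $Z$, and one can take their roots and logarithms. In these representations $K_Z$ has abelian image. We ask whether there is anything beyond this, that is, whether the theory has a non-abelian part.

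In a few small dimensions braid groups of configurations of points give examples. In large dimensions we know of no published example, and there are reasons to expect none. The complement of a sufficiently positive nodal divisor has abelian $K_Z$ [No], and for suitable smooth rational quadratic divisors a power of the loop around the divisor dies in every linear representation [T]. Nevertheless the non-abelian part is very large.

**Theorem 1.1.** *For all positive integers $c$ and $d$ there is a finite union $Z\subset X$ of rational quadratic divisors and a finite dimensional integral representation $\rho$ of $\pi_1(X-Z)$ such that $\rho(K_Z)$ is unipotent and contains a free nilpotent group of class $c$ on $d$ generators.*

**Corollary 1.2.** *For every prime $p$ and every finite $p$-group $P$ there is a finite Galois covering of $X$, branched only along rational quadratic divisors, whose inertia groups generate a $p$-group having $P$ as a subquotient.*

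So the analogue of the Kronecker–Weber theorem fails for all these varieties. Modular functions of higher level, together with roots of automorphic products, generate only a small part of the maximal extension unramified outside the rational quadratic divisors. This applies for example to moduli spaces of polarized K3 surfaces with level structure and their Noether–Lefschetz divisors.

Here is the idea of the proof. To each lattice vector $\lambda$ of positive norm we want to attach a residue $a(\lambda)$ in a nilpotent Lie algebra, depending polynomially on $\lambda$ when the norm is fixed. There are two obstructions.

1. A linear one, familiar from [B99]. The residues have to be the singular coefficients of modular forms with poles at the cusp.
2. A quadratic one, due to Kohno [Ko]. Where several divisors cross, each residue has to commute with the sum of all of them.

The second condition forces polynomials of high degree, and the first becomes more restrictive as the degree grows. We solve both at once by giving a formula for the $j$-fold brackets of the $a(\lambda)$. Take a differential form of top degree on the space of hyperelliptic curves of genus $j$, with values in a negative power of the Hodge bundle. Multiply it by the term of the genus $j$ theta series indexed by $\lambda_1,\dots,\lambda_j$, and sum its residues over the curves that are trees of $j$ degenerate elliptic curves. Both conditions then follow from the residue theorem on one dimensional boundary strata. For $j=1$ this recipe gives the multiplicities of the zeros of an automorphic product.

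Section 2 defines the universal Lie algebra in which the two conditions hold. Section 3 integrates it to a representation of the fundamental group. It uses the modularity theorem of Funke and Millson [F-M] and Hain's relative completion, and the argument with weights is modelled on Hain's treatment of Torelli groups [H97].

Sections 4 to 6 contain the new construction. The pairing of brackets with trees used there is the configuration pairing of [S-W]. In genus 2, lemma 5.3 is the wall crossing formula for Fourier coefficients of meromorphic Siegel modular forms, which is well known from the counting of dyons [Se], [C-V]. Genus 2 theta integrals of such forms are studied in [B-C-P]. Section 7 passes from unimodular lattices to all lattices by an embedding, in the spirit of section 8 of [B98], and proves theorem 1.1.

For other related work, see [H-M] on relative completions for modular curves, [Ma] on symbols formed from automorphic products, and [C-D-H-P] on deformations of unitary local systems with commuting residues.

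The results fall short of a full non-abelian version of [B98], and are narrower in scope than that paper. The divisor $Z$ grows with $c$ and $d$, we obtain monodromy representations but no product expansions, and we do not solve problem 16.8 of [B98] about Siegel upper half spaces. Section 8 lists what remains.

## Notation and terminology.

The sign of our quadratic forms is opposite to that of [B98].

- $\mathbf e(x)=\exp(2\pi ix)$.
- $L$: an even unimodular lattice of signature $(n,2)$ with $n\ge10$. In sections 2 to 6 we have $V=L\otimes\mathbf Q$, and $\Gamma$ preserves $L$.
- $k=1+n/2$, which is an even integer.
- $Q(\lambda)=(\lambda,\lambda)/2$.
- $\lambda^\perp$: the divisor in $D$ of planes orthogonal to a vector $\lambda\in V$ with $Q(\lambda)>0$. It and its image in $X$ are called **rational quadratic divisors**.
- $H_\ell$: the dual of the space of harmonic polynomials of degree $\ell$ on $V$. Evaluation at $\lambda$ is written $\lambda^\ell\in H_\ell$.
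- $S_\ell$: the cusp forms of weight $k+\ell$ for $SL_2(\mathbf Z)$ if $\ell>0$, and all holomorphic modular forms of weight $k$ if $\ell=0$, in both cases with rational coefficients. We write $g=\sum c_g(m)q^m$.
- **Bracket.** A Lie monomial containing each of $x_1,\dots,x_j$ exactly once.
- **Meridian.** An element of $K_Z$ given by a small positive loop around one divisor.
- **Shell.** A quadric $Q(\lambda)=m$, for a positive integer $m$. Every $\Gamma$-orbit in a shell is Zariski dense in it, and every polynomial function on a shell is uniquely a sum of homogeneous harmonic polynomials.

## 2. The Lie algebra of residues.

Fix a positive integer $t$. For even $\ell\ge0$ let $N_\ell$ be the quotient of $\mathbf Q^t$ by the vectors $(c_g(1),\dots,c_g(t))$ for $g\in S_\ell$. Let $e_m\in N_\ell$ be the image of the $m$th basis vector, and put $e_m=0$ for $m>t$. The space $N_\ell$ vanishes for large $\ell$, so
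$$\mathfrak a=\bigoplus_{\ell\text{ even}}H_\ell\otimes N_\ell$$
is a finite dimensional representation of $SO(V)$. For $\lambda\in L$ with $Q(\lambda)>0$ put
$$a(\lambda)=\sum_\ell\lambda^\ell\otimes e_{Q(\lambda)}\in\mathfrak a .$$
If $\lambda$ is primitive, the residue along $\lambda^\perp$ is defined to be $a(\lambda^\perp)=\sum_{x\ge1}a(x\lambda)$.

By Zariski density the $a(\lambda)$ span $\mathfrak a$. A function of $\lambda$ is a linear function of $a(\lambda)$ exactly when it vanishes for $Q(\lambda)>t$, is an even polynomial on each shell, and its harmonic components $h_{m,\ell}$ on the shells $Q=m$ satisfy
$$\sum_{m=1}^tc_g(m)h_{m,\ell}=0\qquad\text{for all }g\in S_\ell.\tag{A}$$
A function of several vectors which is polynomial on each product of shells, and has these properties in each variable, is a multilinear form on $\mathfrak a$.

Let $\mathfrak g=\bigoplus_{j\ge1}\mathfrak g_j$ be the graded Lie algebra generated by $\mathfrak g_1=\mathfrak a$ with the relations
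$$\sum_{x\in\mathbf Z}[a(\lambda),a(\mu+x\lambda)]=0\tag{B}$$
for all $\lambda,\mu\in L$ spanning a positive definite plane. These sums are finite. Their span is stable under $\Gamma$, hence under $SO(V)$, so $SO(V)$ acts on $\mathfrak g$.

**Lemma 2.1.** *Suppose that $\pm\lambda_1,\dots,\pm\lambda_s$ are the primitive vectors of $L$ with $Q\le t$ in some positive definite rational plane. Then each $a(\lambda_i^\perp)$ commutes with $\sum_la(\lambda_l^\perp)$ in $\mathfrak g$.*

Proof. Let $\lambda$ be a positive integer multiple of $\lambda_i$. The lattice vectors of the plane that are not on the line $\mathbf Q\lambda$ form a union of cosets of $\mathbf Z\lambda$. By (B), $a(\lambda)$ commutes with the sum of $a(\mu)$ over these vectors $\mu$, which is $2\sum_{l\ne i}a(\lambda_l^\perp)$. Now sum over $\lambda$. ∎

**Example 2.2.** The terms with $\ell>0$ are essential. Consider a quotient of $\mathfrak g$ in which $a(\lambda)$ depends only on $Q(\lambda)$, as it does for scalar automorphic products. If the quotient is not abelian, choose $\lambda$ primitive of maximal norm with $a(\lambda)$ not central. For $\mu$ orthogonal to $\lambda$, all terms of (B) with $x\ne0$ vanish, so $[a(\lambda),a(\mu)]=0$. Since $Q(\mu)$ can be any positive integer, this is a contradiction.

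## 3. Monodromy representations.

Let $Z\subset X$ be the image of the divisors $\lambda^\perp$ with $\lambda\in L$ and $0<Q(\lambda)\le t$. We need two known results.

The first is due to Funke and Millson [F-M], and for $\ell=0$ is also in [B99]. Let $C_\ell(m)\in H^2(X,H_\ell)$ be the class of the cycle with coefficients $\sum\lambda^\perp\otimes\lambda^\ell$, summed over the $\lambda\in L$ modulo $\Gamma$ with $Q(\lambda)=m$. Then the $C_\ell(m)$ for $m\ge1$ are the coefficients of $q^m$ of an element of $S_\ell\otimes H^2(X,H_\ell)$.

The second is due to Hain [H97], [H98]. Suppose that $U$ is a smooth quasiprojective variety with a polarized variation of Hodge structure whose monodromy is Zariski dense in $S=SO(V)$. The relative completion $\pi_1(U)\to\mathcal G$ is an extension of $S$ by a prounipotent group with Lie algebra $\mathfrak u$, and has the following properties.

1. For each $S$-module $E$ the natural map $(H^i(\mathfrak u)\otimes E)^S\to H^i(U,E)$ is bijective for $i=1$ and injective for $i=2$. These maps respect cup products.
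2. The Hopf algebra of functions on $\mathcal G$ has a mixed Hodge structure, for which these maps are morphisms of mixed Hodge structures.

The weight filtration of a mixed Hodge structure splits over $\mathbf C$ compatibly with tensor products, so $\mathcal G_{\mathbf C}\cong\exp(\prod\mathrm{gr}^W\mathfrak u_{\mathbf C})\rtimes S_{\mathbf C}$.

**Theorem 3.1.** *For every $j$ there is a number field $F$ and a homomorphism*
$$\pi_1(X-Z)\to\exp\big(F\otimes\mathfrak g/\mathfrak g_{>j}\big)\rtimes\Gamma$$
*lifting the map to $\Gamma$, which takes each meridian of $\lambda^\perp$ to an element of the form $\exp(a(\lambda^\perp)+\text{terms of higher degree})$.*

Proof. The group $\pi_1(X-Z)$ is finitely presented and $Z$ has finitely many components. The conditions are therefore polynomial equations over $\mathbf Q$, and it is enough to solve them over $\mathbf C$.

Let $Y$ be a general complete intersection surface in the Baily–Borel compactification of $X$. The boundary has dimension 1, so $Y$ is a smooth projective surface in $X$. By the Lefschetz theorem for quasiprojective varieties [G-M], $\pi_1(Y)=\Gamma$, and $U=Y-Z$ has the same fundamental group as $X-Z$. Near each of its singular points the curve $Y\cap Z$ looks topologically like a set of lines through the origin of $\mathbf C^2$, indexed by vectors $\lambda_1,\dots,\lambda_s$ as in lemma 2.1. Write $C$ for the normalization of this curve.

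Every $S$-module $E$ gives a variation of Hodge structure of weight 0 on $Y$, and $H^1(Y,E)=H^1(\Gamma,E)=0$ by [Mar, chapter IX]. The Leray spectral sequence of $U\subset Y$ gives an exact sequence
$$0\to H^1(U,E)\to H^0(C,E)(-1)\to H^2(Y,E),$$
so $H^1(U,E)$ is pure of weight 2. It also shows that $H^2(U,E)$ has weights at most 4. The classes vanishing near all singular points of $Y\cap Z$ form an extension of subquotients of $H^2(Y,E)$ and $H^1(C,E)(-1)$, so they lie in $W_3$.

It follows that $\mathrm{gr}^W\mathfrak u$ is generated by $H_1(\mathfrak u)$, in weight $-2$, and that its minimal relations have weight at least $-4$. Hence the relations are quadratic, and form the image of $H_2(\mathfrak u)$ in $\Lambda^2H_1(\mathfrak u)$.

The residues $a(\lambda^\perp)$ give an element of $H^0(C,\mathfrak a)$. Its image in $H^2(Y,\mathfrak a)$ is the restriction of $\frac12\sum_{\ell,m}C_\ell(m)\otimes e_m$, which is zero by the theorem of Funke and Millson and the definition of $N_\ell$. So there is a class $\xi\in H^1(U,\mathfrak a)$ with these residues. Equivalently there is an $S$-equivariant map $H_1(\mathfrak u)\to\mathfrak a$ taking each meridian to its residue.

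We have to show that this map takes the quadratic relations to zero in $\mathfrak g_2$. By property 1 this amounts to the vanishing of the cup product $[\xi,\xi]\in H^2(U,\mathfrak g_2)$. The second homology of the complement of $s$ concurrent lines is spanned by tori. The $i$th torus is the product of a loop around the $i$th line with a loop around all the lines. By lemma 2.1, $[\xi,\xi]$ vanishes on these tori, so it lies in $W_3$. It also lies in the image of $H^1(U,\mathfrak a)^{\otimes2}$, which is pure of weight 4. Therefore it is zero.

This gives an $S$-equivariant homomorphism $\mathrm{gr}^W\mathfrak u_{\mathbf C}\to\mathfrak g_{\mathbf C}$. Composing with $\pi_1(U)\to\mathcal G_{\mathbf C}$ finishes the proof. ∎

Nothing so far prevents $\mathfrak g$ from being abelian. The next three sections construct linear functions on $\mathfrak g_j$.

## 4. Degenerate hyperelliptic curves.

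We collect some standard facts about degenerations and period matrices; see [A-C-G], [F] and [Y].

Fix $j\ge2$. Let $\mathcal M$ be the moduli space of $2j+2$ distinct ordered points on $\mathbf P^1$, and $\overline{\mathcal M}$ its compactification by stable curves. This is a smooth projective variety of dimension $2j-1$, whose boundary $\mathcal B$ has simple normal crossings. A point of $\mathcal M$ determines a hyperelliptic curve $R$ of genus $j$, unique up to its involution. As $k$ is even, the lines $(\det H^0(R,\Omega^1))^{\otimes k}$ form a line bundle $\mathcal L$. It extends to $\overline{\mathcal M}$ by using dualizing sheaves of admissible double covers.

Call a node $e$ of a stable rational curve **even** or **odd** according to the parity of the number of marked points on either side of it. Let $u_e$ be a local equation for the corresponding boundary divisor.

1. Over an even node the double cover has two nodes. Their vanishing cycles have the same class $\delta_e\in H_1(R,\mathbf Z)$ up to sign. The monodromy around $u_e=0$ is the square of the transvection in $\delta_e$.
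2. Over an odd node the double cover has one separating node, with smoothing parameter $\epsilon_e=\sqrt{u_e}$. The monodromy around $u_e=0$ is $1$ on the homology of one side and $-1$ on that of the other.

Let $\alpha_1,\beta_1,\dots,\alpha_j,\beta_j$ be a symplectic basis of $H_1(R,\mathbf Z)$. Write $\omega_1,\dots,\omega_j$ for the normalized differentials, $\Omega$ for the period matrix, and $\sigma=(\omega_1\wedge\dots\wedge\omega_j)^{\otimes k}$. If $\Lambda$ is the span of the $\alpha_i$ and $p:\Lambda\to L$ is a homomorphism, put
$$E_p=\mathbf e\Big(\frac12\sum_{i,l}\big(p(\alpha_i),p(\alpha_l)\big)\Omega_{il}\Big)\,\sigma\in\mathcal L .$$
This depends only on $\Lambda$ and $\pm p$, because $L$ is even.

At a zero dimensional stratum of $\overline{\mathcal M}$ all components of the double cover are rational. We take $\Lambda$ to be the span of the vanishing cycles. Then $\sigma$ generates $\mathcal L$ there, and
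$$E_p=\sigma\prod_{e\text{ even}}u_e^{2Q(p(\delta_e))}\times(\text{unit}),\tag{C}$$
where the unit is holomorphic in the $u_e$ for $e$ even and the $\epsilon_e$ for $e$ odd.

Cutting a stable curve at its odd nodes breaks it into **pieces**. The **legs** of a piece are its marked points and the odd nodes on it. A piece with $2h+2$ legs is covered by a curve of arithmetic genus $h\ge1$, and these genera add up to $j$. So there are at most $j-1$ odd nodes.

A **corner** is a zero dimensional stratum with $j-1$ odd nodes. It has $j$ pieces, which are the vertices of a tree whose edges are the odd nodes. Each piece has 4 legs and one even node. If the pieces are numbered we write $u_i$ and $\delta_i$ for the parameter and vanishing cycle of the even node in piece $i$.

Near a corner, $H_1(R,\mathbf Z)$ is the orthogonal sum of rank 2 lattices $\Pi_i$, one for each piece. We take $\alpha_i=\delta_i$ and $\beta_i\in\Pi_i$. The period matrix then has the following properties.

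3. $\mathbf e(\Omega_{ii})$ is $u_i^2$ times a unit.
4. For $i\ne l$, the entry $\Omega_{il}$ is holomorphic in the $u_i$ and $\epsilon_e$. It is divisible by $\epsilon_e$ for every edge $e$ on the path from $i$ to $l$.
5. If $i$ and $l$ are joined by an edge $e$, then $\Omega_{il}/\epsilon_e$ does not vanish at the corner.

For property 5, the first order plumbing formula gives the value as a nonzero multiple of the product of the values of $\omega_i$ and $\omega_l$ at the node. Each of these differentials generates the dualizing sheaf of a curve of arithmetic genus 1, so neither value is zero.

Suppose that $\theta$ is a holomorphic form of top degree, defined off $\mathcal B$ near a zero dimensional stratum. Given an ordering of the $2j-1$ nodes, $\mathrm{Res}\,\theta$ means $(2\pi i)^{1-2j}$ times the integral of $\theta$ over a small torus $|u_e|=\text{constant}$, oriented by the ordering. An odd permutation of the ordering changes its sign.

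**Lemma 4.1.** *Let $C\cong\mathbf P^1$ be a closed one dimensional stratum, and let $\theta$ be a single valued holomorphic form of top degree, defined off $\mathcal B$ near $C$. Fix an ordering of the $2j-2$ nodes present along $C$. At each of the three zero dimensional strata on $C$, insert the extra node at the same place in this ordering. Then the three residues of $\theta$ have sum zero.*

Proof. Remove small discs around the three points from $C$, and take the bundle of small $(2j-2)$-tori in the normal directions over what is left. This is a compact manifold in $\mathcal M$ whose boundary consists of the three tori defining the residues. Apply Stokes' theorem. ∎

## 5. The lift of a hyperelliptic modular form.

Let $\eta$ be an algebraic form of top degree on $\mathcal M$ with values in $\mathcal L^{-1}$. Choose $t$ so that $2t$ is at least the order of the pole of $\eta$ along each boundary divisor.

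Let $b$ be a bracket in $x_1,\dots,x_j$. A corner with its pieces numbered $1,\dots,j$ is **compatible** with $b$ if, for every sub-bracket of $b$, the pieces whose numbers occur in it form a connected subtree.

In this case we order the nodes recursively. The list attached to $x_i$ consists of the even node of piece $i$. The list attached to $[b_1,b_2]$ is the list of $b_1$, then the unique edge joining the pieces of $b_1$ to those of $b_2$, then the list of $b_2$. All these lists have odd length.

For any vectors $\lambda_1,\dots,\lambda_j\in L$, let $E_\lambda$ be the sum of the $2^j$ sections $E_p$ with $p(\delta_i)=\pm\lambda_i$. It is single valued near the numbered corner. Define
$$I_b(\lambda_1,\dots,\lambda_j)=\sum\mathrm{Res}(\eta E_\lambda),$$
where the sum is over all numbered corners compatible with $b$.

**Lemma 5.1.** *The map $b\mapsto I_b$ respects antisymmetry and the Jacobi identity. So $I_w$ is defined for every multilinear Lie polynomial $w$.*

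Proof. Replacing a sub-bracket $[b_1,b_2]$ by $[b_2,b_1]$ reverses the order of three consecutive blocks of odd length, which is an odd permutation.

For the Jacobi identity, consider the three brackets obtained by cyclically permuting $b_1,b_2,b_3$ in a sub-bracket $[[b_1,b_2],b_3]$. In a corner compatible with one of them, the subtrees of $b_1,b_2,b_3$ are joined in a row, say in this order by edges $e$ and $f$. The corner is then compatible with exactly two of the three, those containing $[[b_1,b_2],b_3]$ and $[[b_2,b_3],b_1]$. If $B_i$ is the list of $b_i$, the two orderings contain $(B_1,e,B_2,f,B_3)$ and $(B_2,f,B_3,e,B_1)$ respectively. These differ by an odd permutation, so the two contributions cancel. ∎

**Lemma 5.2.** *If the integers $Q(\lambda_i)$ are fixed, then $I_b$ is a polynomial in the inner products $(\lambda_i,\lambda_l)$ with $i\ne l$. It is even in each $\lambda_i$, and is zero if some $Q(\lambda_i)$ exceeds $t$.*

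Proof. Expand $\mathbf e(\sum_{i<l}\pm(\lambda_i,\lambda_l)\Omega_{il})$ as a power series in the inner products. By property 4 of section 4, only finitely many terms contribute to the residue. Evenness comes from the sum over signs, and the last statement follows from (C). ∎

**Lemma 5.3.** *Suppose that $[x_1,x_2]$ is a sub-bracket of $b$, and fix $\lambda,\lambda_3,\dots,\lambda_j\in L$. There is a function $\phi$ on $L$, with $\phi(\mu)=0$ for $Q(\mu)>t$, such that*
$$I_b(\lambda,\mu,\lambda_3,\dots,\lambda_j)=\phi(\mu-\lambda)-\phi(\mu)\qquad\text{for all }\mu\in L.$$

Proof. In a compatible corner, pieces 1 and 2 are adjacent. Smooth their two even nodes and the odd node between them. The result is a three dimensional closed stratum $T$, having one piece with 6 legs and further pieces numbered $3,\dots,j$. We group the terms of $I_b$ according to $T$ and this numbering. It is enough to treat one group.

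The group consists of all corners in $T$, with both numberings of the two new pieces. All these are compatible with $b$. Their orderings agree outside the block of three nodes attached to $[x_1,x_2]$.

Let $A$ and $B$ be disjoint pairs among the 6 legs. Let $C_{A,B}\subset T$ be the one dimensional stratum on which $A$ and $B$ have each split off at an even node. Two of its three special points are corners, and we number their pieces so that $A$ is in piece 1 and $B$ is in piece 2. Every term of our group arises once in this way. At the third special point the remaining pair $A'$ also splits off at an even node.

The monodromy near $C_{A,B}$ preserves each of $\delta_A,\delta_B,\delta_3,\dots,\delta_j$ up to sign. So the sum of the $E_p$ with
$$p(\delta_A)=\pm\lambda,\qquad p(\delta_B)=\pm\mu,\qquad p(\delta_i)=\pm\lambda_i$$
is single valued near $C_{A,B}$. By lemma 4.1, the contribution of the two corners is minus the residue at the third point, taken with the block $(A,A',B)$.

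At the third point choose signs so that $\delta_A+\delta_B+\delta_{A'}=0$. For $x,y,z\in L$ with $x+y+z=0$, let $E_{x,y,z}$ be the sum of the $2^{j-1}$ sections $E_p$ with
$$\big(p(\delta_A),p(\delta_B),p(\delta_{A'})\big)=\pm(x,y,z),\qquad p(\delta_i)=\pm\lambda_i\quad(i\ge3).$$
This is single valued near that point, as no odd node separates the three nodes. Put
$$\Theta(x,y,z)=\sum_{(A,B,A')}\mathrm{Res}(\eta E_{x,y,z}),$$
summed over the ordered partitions of the 6 legs into pairs, with each residue taken using the block $(A,A',B)$. Exchanging $B$ and $A'$ shows that $\Theta(x,y,z)=-\Theta(x,z,y)$. The contribution of our group is therefore
$$-\Theta(\lambda,\mu,-\lambda-\mu)-\Theta(\lambda,-\mu,\mu-\lambda)=\phi(\mu-\lambda)-\phi(\mu),$$
where $\phi(\mu)=\Theta(\lambda,\mu,-\lambda-\mu)$. By (C), $\phi(\mu)=0$ if $Q(\mu)>t$. ∎

Every bracket is a linear combination of brackets containing some $[x_i,x_l]$ with $i$ prescribed. Taking $\lambda=0$ in lemma 5.3 therefore shows that, for any $b$,
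$$I_b(\lambda_1,\dots,\lambda_j)=0\quad\text{if some }\lambda_i=0.\tag{D}$$

**Lemma 5.4.** *The function $I_b$ satisfies (A) in each variable.*

Proof. We treat $\lambda_1$, keeping the other vectors fixed. Let $P_\ell(\lambda,y)$ be the harmonic projection of $(\lambda,y)^\ell$ as a polynomial in $\lambda$. It is homogeneous of degree $\ell$ in $y$. By Gegenbauer's expansion, the harmonic component of degree $\ell$ of $\lambda\mapsto\mathbf e((\lambda,y))$ on the shell $Q=m$ is
$$\frac{(2\pi i)^\ell}{\ell!}P_\ell(\lambda,y)J(mQ(y)),\qquad\text{where}\quad J(x)=\sum_{s\ge0}\frac{(2\pi i)^{2s}x^s}{s!\,(k+\ell)_s}.$$
Here $(k+\ell)_s=(k+\ell)(k+\ell+1)\cdots(k+\ell+s-1)$.

For $g\in S_\ell$ and $v\in V$ define
$$G(\tau,y)=P_\ell(v,y)\sum_{m\ge0}c_g(m)J(mQ(y))\mathbf e(m\tau),$$
which is holomorphic for $\Im(\tau)>0$ and $y\in V\otimes\mathbf C$. The sum is the Cohen–Kuznetsov series of $g$, and its transformation law [E-Z, §3] says that
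$$G\Big(\frac{a\tau+b}{c\tau+d},\frac y{c\tau+d}\Big)=(c\tau+d)^k\,\mathbf e\Big(\frac{cQ(y)}{c\tau+d}\Big)G(\tau,y)$$
for every matrix in $SL_2(\mathbf Z)$.

Group the terms of $I_b$ according to the one dimensional stratum $C$, with numbered pieces, obtained by smoothing the even node of piece 1. All three special points of $C$ are compatible corners, ordered as in lemma 4.1. Near $C$ choose any symplectic basis of $\Pi_1$, keep $\alpha_i=\delta_i$ for $i\ge2$, and put
$$\Phi=\sum G\Big(\Omega_{11},\sum_{i\ge2}\Omega_{1i}\mu_i\Big)\,\mathbf e\Big(\frac12\sum_{i,l\ge2}(\mu_i,\mu_l)\Omega_{il}\Big)\,\sigma .$$
The outer sum is over all choices of signs $\mu_i=\pm\lambda_i$ for $i\ge2$.

Write $\tau=\Omega_{11}$. A change of basis of $\Pi_1$ applies a Möbius transformation to $\tau$, divides $\Omega_{1i}$ by $c\tau+d$, subtracts $c\Omega_{1i}\Omega_{1l}/(c\tau+d)$ from $\Omega_{il}$, and divides $\sigma$ by $(c\tau+d)^k$. By the transformation law of $G$, it leaves $\Phi$ unchanged. The monodromy near $C$ preserves each $\Pi_i$, and preserves $\pm\delta_i$ for $i\ge2$. So $\Phi$ is single valued near $C$.

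By lemma 4.1 the residues of $\eta\Phi$ at all the compatible corners add up to zero. Compute them term by term, using $\alpha_1=\delta_1$ at each corner. For $m\ge1$ the $m$th term contributes $c_g(m)h_{m,\ell}(v)$ times a nonzero constant independent of $m$, where $h_{m,\ell}$ is the harmonic component of $I_b$ in $\lambda_1$. The term $m=0$ is present only when $\ell=0$. It is then a multiple of $I_b(0,\lambda_2,\dots,\lambda_j)$, which vanishes by (D). Hence $\sum_{m\ge1}c_g(m)h_{m,\ell}(v)=0$. ∎

**Theorem 5.5.** *There is a linear function $I:\mathfrak g_j\to\mathbf C$ such that*
$$I\big(w(a(\lambda_1),\dots,a(\lambda_j))\big)=I_w(\lambda_1,\dots,\lambda_j)$$
*for all multilinear Lie polynomials $w$ and all $\lambda_i\in L$ of positive norm.*

Proof. By lemmas 5.2 and 5.4 each $I_w$ is a multilinear form on $\mathfrak a$. The definition of $I_w$ is unaffected by renumbering the variables, so by lemma 5.1 these forms define a linear function on the degree $j$ part of the free Lie algebra on $\mathfrak a$.

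The ideal of relations is spanned in degree $j$ by the elements $[\dots[r,a(\lambda_3)],\dots,a(\lambda_j)]$, where $r$ is the left side of (B). By lemma 5.3 the value on such an element is
$$\sum_{x\in\mathbf Z}\big(\phi(\mu+(x-1)\lambda)-\phi(\mu+x\lambda)\big).$$
This is zero, because $\phi(\mu+x\lambda)=0$ for large $|x|$. ∎

## 6. The leading term of the lift.

The space $\mathcal M$ is affine, so there are many forms $\eta$. We use this to control the part of $I_w$ of highest degree. For a multilinear Lie polynomial $w$, write $\langle w\rangle$ for the coefficient of the word $x_1x_2\cdots x_j$ when $w$ is expanded in the free associative algebra.

**Theorem 6.1.** *For each $j\ge2$ we can find a form $\eta$, positive integers $n_1,\dots,n_{j-1}$, and arbitrarily large positive integers $m_1,\dots,m_j$ with the following property. Fix values $Q(\lambda_i)\ge m_i$. Then $I_w(\lambda_1,\dots,\lambda_j)$ has degree at most $\sum n_i$ as a polynomial in the inner products. Its part of degree $\sum n_i$ is*
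$$\langle w\rangle\prod_{i=1}^{j-1}(\lambda_i,\lambda_{i+1})^{n_i}$$
*if $Q(\lambda_i)=m_i$ for all $i$, and is zero otherwise.*

Proof. For a node $e$ with $s$ marked points on one side put $\kappa_e=(s-1)(2j+1-s)$. Let $\mathcal A$ be the sum of the boundary divisors with multiplicities $\kappa_e$. It is linearly equivalent to $(2j+1)(K_{\overline{\mathcal M}}+\mathcal B)$, which is ample [K-M].

Let $r$ be a large even integer. We take $\eta$ to be a global section of $K_{\overline{\mathcal M}}(\mathcal B+r\mathcal A)\otimes\mathcal L^{-1}$. Near a corner,
$$\eta=f\,\sigma^{-1}\prod_eu_e^{-r\kappa_e}\bigwedge_e\frac{du_e}{u_e}$$
with $f$ holomorphic. Up to sign, the residue of $\eta E_\lambda$ is the coefficient of
$$\prod_{e\text{ even}}u_e^{r\kappa_e}\prod_{e\text{ odd}}\epsilon_e^{2r\kappa_e}$$
in $fE_\lambda/\sigma$.

Each factor $(\lambda_i,\lambda_l)$ in the expansion of $E_\lambda$ comes with a factor $\Omega_{il}$. By property 4 of section 4 this uses up at least one $\epsilon_e$, and at least two unless $i$ and $l$ are adjacent. So the residue has degree at most $2r\sum_{e\text{ odd}}\kappa_e$ in the inner products. The part of this degree is a multiple of $\prod(\lambda_i,\lambda_l)^{2r\kappa_e}$, the product being over the edges $e=\{i,l\}$. It depends only on the restriction of $f$ to the locus where all $\epsilon_e$ vanish.

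An edge with $h$ pieces on one side has $\kappa_e=4h(j-h)$. So $\sum_{e\text{ odd}}\kappa_e$ is 4 times the sum of the distances between pairs of vertices of the tree. Among trees with $j$ vertices this is maximal exactly for the path. Indeed the distances from a leaf add up to at most $1+\dots+(j-1)$, with equality only for the path, and we can remove the leaf and use induction. Put $n_i=8r\,i(j-i)$. Only the corners whose tree is a path contribute in degree $\sum n_i$.

Consider the closed strata given by $j-1$ odd nodes forming a path. Each is isomorphic to $(\mathbf P^1)^j$, with one factor for each piece. They are disjoint, as no curve has more than $j-1$ odd nodes. For large $r$, Serre's vanishing theorem lets us prescribe the restriction of the section $\eta$ to all of them arbitrarily. Make it zero on all but one of them, say $\Sigma$, and number the pieces of $\Sigma$ along the path.

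The $i$th factor of $\Sigma$ has three special points, each corresponding to an even node. Choose one where $\kappa_e$ is largest, and put $m_i=r\kappa_e/2-i$ for this node. For large $r$ the $m_i$ are distinct and as large as we like.

The degree of our line bundle on each factor of $\Sigma$ tends to infinity with $r$. So we can take the restriction of $\eta$ to $\Sigma$ to be a product $f_1\cdots f_j$ of sections on the factors. We choose $f_i$ to vanish to order exactly $2i$ at the chosen point, and to higher order at the other two special points.

Suppose that at some corner of $\Sigma$ the $i$th piece carries a vector with $Q=m$. By property 3, $fE_\lambda/\sigma$ is divisible along $\Sigma$ by $u_i^{2i+2m}$, and the same holds for the term giving the part of top degree. This part therefore vanishes unless $m\le m_i$. If $m=m_i$ it vanishes unless the corner lies over the chosen point of the $i$th factor.

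Now a numbering placing $\lambda_{\pi(i)}$ on the $i$th piece can contribute in top degree only if
$$m_{\pi(i)}\le Q(\lambda_{\pi(i)})\le m_i\quad\text{for all }i.$$
As the $m_i$ are distinct, this forces $\pi$ to be the identity and $Q(\lambda_i)=m_i$. In that case exactly one corner contributes. Its contribution is a nonzero multiple of $\prod(\lambda_i,\lambda_{i+1})^{n_i}$, by property 5 and because the $n_i$ are even.

Finally, a bracket $b$ is compatible with the path $1,2,\dots,j$ exactly when $\langle b\rangle\ne0$. The sign of its ordering, relative to the order of the nodes along the path, is then $\langle b\rangle$, since both change sign when a sub-bracket is reversed. Multiplying $\eta$ by a constant gives the stated formula. ∎

## 7. Arbitrary lattices.

We return to an arbitrary $V$ and $\Gamma$ as in the introduction. For a finitely generated nilpotent group $H$, write $\mathrm{gr}\,H$ for the rational graded Lie algebra of its lower central series. Call a representation of $\pi_1(X-Z)$ **admissible** if it is finite dimensional and integral, and $K_Z$ acts unipotently.

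**Lemma 7.1.** *Let $Z_0\subset X$ be a finite union of rational quadratic divisors, and let $w$ be a nonzero multilinear Lie polynomial of degree $j\ge1$. There is a finite union $Z\supset Z_0$ of such divisors, an admissible representation $\rho$ of $\pi_1(X-Z)$, and meridians $s_1,\dots,s_j$ of divisors not in $Z_0$, such that $w(s_1,\dots,s_j)\ne0$ in $\mathrm{gr}_j\,\rho(K_Z)$.*

Proof. We may replace $\Gamma$ by a subgroup of finite index, since we can enlarge $Z$ and induce the representation back.

The space $V$ is indefinite of dimension at least 5, so it is isotropic. It therefore contains an even lattice $M$ of full rank with $II_{1,1}$ as a direct summand. By [N] we can embed $M$ primitively in an even unimodular lattice $L$, with positive definite orthogonal complement $N$ of rank at least 7. Let $\Gamma_L$ be a torsion free group for $L$ as in section 3. We may assume that $\Gamma\subset\Gamma_L$ and that $\Gamma$ acts trivially on $N$.

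Put $w'=[w,x_{j+1}]$. Some word occurs in $w'$ with nonzero coefficient. Apply theorem 6.1 in genus $j+1$, with the variables taken in the order of this word. This gives $\eta$, $t$ and integers $m_1,\dots,m_{j+1}$, which we index so that $m_i$ belongs to $x_i$. Let $X_L-Z_L$ be the variety of section 3 for $L$ and $t$.

*The map to $X_L-Z_L$.* Let $\mathcal P$ be the cone of isotropic vectors $z\in V\otimes\mathbf C$ over $D$. Let $\mathcal P^\circ$ be the part where $(\mu,z)\ne0$ for all $\mu\in L-N$ with $0<Q(\mu)\le t$. Then $\Gamma\backslash\mathcal P^\circ$ is a $\mathbf C^*$ bundle over $X-Z$, for a finite union $Z$ of rational quadratic divisors. Its fundamental group $\tilde G$ is a central extension of $\pi_1(X-Z)$.

Choose an isotropic vector $v\in N\otimes\mathbf C$ that is not orthogonal to any nonzero vector of $N$ with $Q\le t$. If $\epsilon(z)$ is a small enough positive continuous $\Gamma$-invariant function on $\mathcal P^\circ$, then $z\mapsto z+\epsilon(z)v$ defines a map $\Gamma\backslash\mathcal P^\circ\to X_L-Z_L$. Theorem 3.1 now gives a homomorphism
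$$\tilde G\to\exp\big(F\otimes\mathfrak g/\mathfrak g_{>j+1}\big)\rtimes\Gamma .$$

*The images of meridians.* Let $\lambda_i$ run over the $\Gamma$-orbit of a primitive vector of $II_{1,1}$ with $Q=m_i$. If the $m_i$ are large then $\lambda_i^\perp$ does not lie over $Z_0$.

The image of a small loop $s_i$ around $\lambda_i^\perp$ links once with each divisor $\mu^\perp$ for which $\mu$ projects to a nonzero multiple of $\lambda_i$, and links with no others. As $\lambda_i$ lies in $M$ and is primitive in the dual of $M$, these $\mu$ are, up to sign, the vectors $x\lambda_i+\nu$ with $x\ge1$ an integer and $\nu\in N$. So the logarithm of the image of $s_i$ has leading term
$$A_i=\sum_{x\ge1}\sum_{\nu\in N}a(x\lambda_i+\nu).$$

We have $Q(x\lambda_i+\nu)\ge m_i$, with equality only if $x=1$ and $\nu=0$. By theorems 5.5 and 6.1, $I(w'(A_1,\dots,A_{j+1}))$ is a polynomial in the $\lambda_i$ whose part of highest degree is a nonzero monomial in the inner products of distinct $\lambda_i$. This monomial does not vanish identically on the product of the isotropic cones of $V\otimes\mathbf C$. So the polynomial does not vanish identically on the product of the shells. By Zariski density we can choose the $\lambda_i$ with
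$$w'(A_1,\dots,A_{j+1})\ne0\quad\text{in }\mathfrak g_{j+1}.$$

*The representation.* Let $\mathfrak n$ be the rational Lie algebra spanned by the logarithms of the image of the kernel of $\tilde G\to\Gamma$. The adjoint action of $\tilde G$ on $\mathfrak n$ kills the center of $\tilde G$. It therefore gives a representation $\rho$ of $\pi_1(X-Z)$, in which $K_Z$ is unipotent.

The composition factors of $\rho$ are subquotients of algebraic representations of $\Gamma$, so each has an invariant lattice. Since $\pi_1(X-Z)$ is finitely generated, rescaling the blocks of a block triangular form makes $\rho$ integral. So $\rho$ is admissible.

The Lie algebra of $\rho(K_Z)$ is $\mathfrak n$ modulo its center. If $w(s_1,\dots,s_j)$ were zero in $\mathrm{gr}_j\,\rho(K_Z)$, then $w(\log s_1,\dots,\log s_j)$ would be central in $\mathfrak n$, because $\mathfrak n$ has class at most $j+1$. But its bracket with $\log s_{j+1}$ is $w'(A_1,\dots,A_{j+1})\ne0$. It remains only to add $Z_0$ to $Z$. ∎

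**Proof of theorem 1.1.** Suppose we have $Z_0$, an admissible representation $\rho_0$, and elements $y_1,\dots,y_d\in K_{Z_0}$. At the start all of these can be trivial. Let $J$ be the kernel, in degrees at most $c$, of the map from the free Lie algebra on $d$ generators to $\mathrm{gr}\,\rho_0(K_{Z_0})$ defined by the $y$'s. We show that if $J\ne0$ then it can be made smaller.

Choose a nonzero $w\in J$, homogeneous of degree $j$. Take a nonzero component of $w$ that is homogeneous in each generator, and let $\tilde w$ be its full polarization. This is a nonzero multilinear Lie polynomial, each of whose variables $x_i$ belongs to some generator, with number $f(i)$.

Apply lemma 7.1 to $\tilde w$ to get $Z$, $\rho$ and $s_1,\dots,s_j$. Lift the $y$'s to $K_Z$, and for integers $z_1,\dots,z_j$ put
$$y'_l=y_l\prod_{f(i)=l}s_i^{z_i}.$$
The element $w(y'_1,\dots,y'_d)$ of $\mathrm{gr}_j\,\rho(K_Z)$ is a polynomial in the $z_i$. Its coefficient of $z_1\cdots z_j$ is $\tilde w(s_1,\dots,s_j)\ne0$, so we can choose the $z_i$ to make it nonzero. The $s_i$ are trivial in $\rho_0$. So the kernel for $\rho_0\oplus\rho$ and the $y'_l$ is contained in $J$ and does not contain $w$.

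After finitely many steps we reach an admissible $\rho$ with $J=0$. Divide the Zariski closure of the image of $\rho$ by the $(c+1)$st term of the lower central series of the Zariski closure of $\rho(K_Z)$. Take a faithful representation of the quotient over $\mathbf Q$. This is again admissible, because algebraic representations of groups of integral matrices preserve a lattice. In it the $y$'s generate a nilpotent group of class $c$ with no Lie relations in degrees at most $c$. Such a group is free nilpotent. ∎

**Proof of corollary 1.2.** Choose $c$ and $d$ so that $P$ is a quotient of the free nilpotent group $H\subset\rho(K_Z)$ of theorem 1.1. For a unipotent group of integral matrices, the congruence subgroups of $p$-power level define the pro-$p$ topology. So for large $e$ the image of $H$ modulo $p^e$ maps onto $P$, and the image of $K_Z$ modulo $p^e$ is a $p$-group.

Take the covering of $X-Z$ given by $\rho$ modulo $p^e$, and normalize $X$ in it. Its inertia groups generate the image of $K_Z$. ∎

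## 8. Open problems.

**Problem 8.1.** Can one divisor $Z$ serve for all $c$ in theorem 1.1? It would be a first step to show that the Lie algebra $\mathfrak g$ is not nilpotent for some fixed $t$. Our value of $t$ grows with the genus.

**Problem 8.2.** In large dimensions, can $K_Z$ have a linear or finite image that is not solvable, in a representation of $\pi_1(X-Z)$? The methods here only see unipotent images.

**Problem 8.3.** Find expansions at the cusps for the flat sections of these local systems, generalizing the infinite products of [B98]. Are their single valued versions given by regularized integrals of $\eta$ against the genus $j$ Siegel theta function over $\mathcal M$?

**Problem 8.4.** Determine the Lie algebra $\mathfrak u$ of section 3 completely. Do forms on the whole moduli space of curves of genus $j$ give linear functions on it that hyperelliptic curves miss?
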